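\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\sq}{\sqrt{\td_M}}
\newcommand{\sbar}{\overline{\sigma}}
\renewcommand{\theenumi}{\roman{enumi}}

\title[Adjunction for extremal rays]{An adjunction formula for extremal rays of holomorphic symplectic varieties}
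\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a K3 surface, adjunction shows that a contractible irreducible curve has square $-2$. We prove an adjunction formula for holomorphic symplectic varieties $M$ of arbitrary dimension and deformation type. It expresses the Beauville--Bogomolov square of an extremal curve class $R$ through characteristic numbers of the exceptional locus, provided that locus is not contracted to points. For a $\P^k$-bundle over $B$ whose relative canonical class extends to $M$, it reads $(R,R)=-\frac{(k+1)^2}{8(r_M-r_B)}$, where $r_M$ and $r_B$ are normalized second Chern numbers. Lagrangian planes behave differently: we show that the Hassett--Tschinkel conjecture on their lines becomes false for $\Q$-factorial terminal irreducible symplectic varieties.
\end{abstract}

\maketitle

\section*{Statement of Results}

Throughout, $M$ is a smooth projective irreducible holomorphic symplectic variety of dimension $2n$, with symplectic form $\sigma$. We use the Beauville--Bogomolov form $(\cdot,\cdot)$ to identify $H_2(M,\Q)$ with $H^2(M,\Q)$. The second Chern class determines a positive rational deformation invariant $r_M$ by
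\begin{equation}\label{rdef}
(2n-1)\,(\gamma,\gamma)\int_M c_2(M)\,\gamma^{2n-2}=24\,r_M\int_M\gamma^{2n},\qquad \gamma\in H^2(M,\C).
\end{equation}
Its value is $\frac{n+3}{4}$ in $\mathrm{K}3^{[n]}$ type and $\frac{n+1}{4}$ in generalized Kummer type \cite{Bec23}.

Hassett and Tschinkel \cite{HT10} proposed that the geometry of an extremal contraction of $M$ is tied to the square $(R,R)$ of the contracted curve class. In particular, they predicted that the line in a Lagrangian plane $\P^n\subset M$ has a negative square depending only on the deformation type of $M$. In $\mathrm{K}3^{[n]}$ type the extremal rays were determined in \cite{BM,BHT,Mon}, and Bakker \cite{Bak} proved that the line in a Lagrangian plane has square $-\frac{n+3}{2}$. These arguments deform $M$ to a moduli space of objects on a surface, so they require the deformation type to be known.

The formulas below make no assumption on the deformation type. They come from an identity for coisotropic subvarieties.

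\begin{theorem}\label{divisible}
Let $Z\subset M$ be an irreducible coisotropic subvariety of codimension $k$, with arbitrary singularities. The polynomial
\[\Phi_Z(\gamma)=\int_Z\sq\;e^{\gamma},\qquad \gamma\in H^2(M,\C),\]
is divisible by $\big((\gamma,\gamma)+2r_M\big)^{n-k}$, and by no higher power of $(\gamma,\gamma)+2r_M$.
\end{theorem}

For $Z=M$ this is the formula of Nieper-Wi{\ss}kirchen \cite{Nie}, which extends that of Hitchin and Sawon \cite{HS}.

Now let $f:M\to M'$ be a birational contraction of an extremal ray, generated by a curve class $R$. Let $H$ be the pullback of a very ample class, and put $\lambda=R/(R,R)$. Thus $\lambda$ is the rational divisor class proportional to $R$ with $\lambda.R=1$. Let $Z$ be an irreducible component of the exceptional locus, of codimension $k$, and put $m=n-k$. The image $f(Z)$ has dimension $2m$. When $m>0$ we consider the cycle classes
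\[W=H^{2m-2}\cdot[Z],\qquad F=H^{2m}\cdot[Z].\]
The first is the part of $Z$ over a general surface section of $f(Z)$. The second is a positive multiple of the class of a general fiber. Our main result is the following.

\begin{theorem}\label{main}
If $k<n$, then
\[48\,r_M\,(R,R)=(k+1)(k+2)\,\frac{\int_W c_2(M)\,\lambda^{k}}{\int_W\lambda^{k+2}}\;-\;k(k-1)\,\frac{\int_F c_2(M)\,\lambda^{k-2}}{\int_F\lambda^{k}}.\]
Both denominators are nonzero. The last term is omitted if $k=1$.
\end{theorem}

The formula simplifies when the fibers do not degenerate in codimension two. Let $Z\to B\to M'$ be the Stein factorization, and consider the condition:
\begin{itemize}
\item[$(*)$] there is a smooth open subset $B^\circ\subset B$, with complement of codimension at least $3$, over which $Z$ is a smooth $\P^k$-bundle $\pi:Z^\circ\to B^\circ$.
\end{itemize}
The bundle need not be Zariski locally trivial. Let $\Sigma\subset B^\circ$ be a general complete intersection of $2m-2$ divisors of class $H$. For $y\in H^4(B^\circ,\Q)$, put
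\[\langle y\rangle=(2m-1)\,(H,H)\,\frac{\int_\Sigma y}{\int_\Sigma H^2}.\]
In analogy with \eqref{rdef}, set $r_B=\frac1{24}\langle c_2(B^\circ)\rangle$. The discriminant of the bundle is $\Delta=c_2(\pi_*T_\pi)$.

\begin{theorem}\label{bundle}
Suppose that $k<n$, that $(*)$ holds, and that $R$ is the class of a line in a fiber of $\pi$. Then
\[r_M-r_B=\frac{\langle\Delta\rangle}{8(k+2)}\qquad\text{and}\qquad (r_M-r_B)\,(R,R)\geq-\frac{(k+1)^2}{8}.\]
If the relative canonical class of $\pi$ is the restriction of a class in $H^2(M,\Q)$, then
\begin{equation}\label{exact}
(R,R)=-\frac{(k+1)^2}{8\,(r_M-r_B)}\;\leq\;-\frac{(k+1)^2}{8\,r_M}.
\end{equation}
This last hypothesis is satisfied if $k=1$ or if $b_2(B^\circ)<b_2(M)$.
\end{theorem}

For an abelian surface as the base, we obtain a statement of exactly the kind that Hassett and Tschinkel predicted for planes.

\begin{corollary}\label{abelian}
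If $Z\to B$ is a $\P^{n-1}$-bundle over an abelian surface, then $b_2(M)\leq7$, and the line satisfies $(R,R)\geq-\frac{n^2}{8r_M}$. If $b_2(M)=7$ then $(R,R)=-\frac{n^2}{8r_M}$.
\end{corollary}

We fall short of the case $k=n$: the conjecture on Lagrangian planes in smooth varieties of unknown deformation type is not settled here. We show instead that it fails once mild singularities are allowed away from the plane.

\begin{theorem}\label{counter}
In each statement below, $Y$ is a $\Q$-factorial terminal irreducible symplectic variety, and the planes lie in its smooth locus.
\begin{enumerate}
\item There is a fourfold $Y$ with simply connected smooth locus that contains two Lagrangian planes whose lines have squares in the ratio $3:5$.
\item For each $n\geq5$ there is a $Y$ of dimension $2n$ that contains, for every integer $j$ with $2\leq j\leq\frac{n+1}{3}$, a Lagrangian plane whose line has square $2j-\frac{n+3}{2}$. The form is normalized as in Section \ref{planes}.
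\item For $n=8$ and for each $n\geq14$, there is a $Y$ of dimension $2n$ and Picard number one that contains a Lagrangian plane.
\end{enumerate}
\end{theorem}

The idea of computing $(R,R)$ by restricting Chern classes to an exceptional locus goes back to \cite{HT09,HHT}, where it is combined with the known cohomology ring of a Hilbert scheme. We replace that knowledge by the symmetry of $\sq$ under the Looijenga--Lunts--Verbitsky algebra. This symmetry originates in the work of Nieper-Wi{\ss}kirchen \cite{Nie} and Jiang \cite{Jia}, and we use it in the form given by Markman \cite{Mar} and Beckmann \cite{Bec25}. For $k=1$, Theorem \ref{main} is just \eqref{rdef} combined with the Fujiki relation. Fourfolds like the one in Theorem \ref{counter}(i) were studied by Fujiki \cite{Fuj} and Menet \cite{Men}.

\subsection*{Outline}
Section \ref{llv} recalls what we need about the Looijenga--Lunts--Verbitsky algebra. Section \ref{coiso} discusses coisotropic subvarieties and proves Theorem \ref{divisible}. Section \ref{contractions} applies it to extremal contractions. Section \ref{planes} constructs the varieties of Theorem \ref{counter}.

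\section{The Looijenga--Lunts--Verbitsky algebra}\label{llv}

Everything in this section is known. We refer to \cite{LL,Ver} for the algebra, and follow the conventions of \cite{Bec23}.

\subsection{}\label{lattice}
Let $\widetilde H=\C\alpha\oplus H^2(M,\C)\oplus\C\beta$. Extend the Beauville--Bogomolov form so that $\alpha$ and $\beta$ are isotropic and orthogonal to $H^2(M,\C)$, with $(\alpha,\beta)=-1$. For $\mu\in H^2(M,\C)$, define elements of $\mathfrak g=\mathfrak{so}(\widetilde H)$ by
\begin{align*}
e_\mu&:\quad \alpha\mapsto\mu, & \gamma&\mapsto(\mu,\gamma)\beta, & \beta&\mapsto0,\\
f_\mu&:\quad \alpha\mapsto0, & \gamma&\mapsto(\mu,\gamma)\alpha, & \beta&\mapsto\mu,\\
h&:\quad \alpha\mapsto-\alpha, & \gamma&\mapsto0, & \beta&\mapsto\beta,
\end{align*}
where $\gamma\in H^2(M,\C)$.

\subsection{}\label{action}
The Lie algebra $\mathfrak g$ acts on $H^*(M,\C)$. The element $e_\mu$ acts by cup product with $\mu$, and $h$ acts on $H^j(M,\C)$ by the scalar $\frac j2-n$. On even cohomology the pairing $(-1)^{\deg(x)/2}\int_Mxy$ is $\mathfrak g$-invariant. Since $f_\mu$ has degree $-2$, this gives
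\[\int_M x\cdot f_\mu(y)=\int_M f_\mu(x)\cdot y\]
for even classes $x,y$.

\subsection{}\label{triple}
Scale $\sigma$ so that $(\sigma,\sbar)=1$. Let $w\in\mathfrak g$ act by $1$ on $\sigma$, by $-1$ on $\sbar$, and by $0$ on their orthogonal complement. Then $w$ acts on $H^{p,q}(M)$ by $\frac{p-q}{2}$. The definitions give $[e_\sigma,f_{\sbar}]=h+w$. Hence $(e_\sigma,\,h+w,\,f_{\sbar})$ is an $\mathfrak{sl}_2$-triple, for which $H^{p,q}(M)$ has weight $p-n$.

\subsection{}
The Todd class enters through the following result. In the language of \cite{Bec25}, it says that $\mathcal O_M$ is atomic with extended Mukai vector $\alpha+r_M\beta$.

\begin{theorem}[\cite{Mar,Bec25}]\label{atomic}
Every element of $\mathfrak g$ that annihilates $\alpha+r_M\beta\in\widetilde H$ also annihilates $\sq\in H^*(M,\C)$.
\end{theorem}

\section{Coisotropic subvarieties}\label{coiso}

An irreducible subvariety $Z\subset M$ of codimension $k$ is \emph{coisotropic} if its tangent space at a general point contains its own $\sigma$-orthogonal. Equivalently, $\sigma|_Z$ has generic rank $2(n-k)$.

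\begin{example}\label{examples}
\begin{enumerate}
\item Prime divisors are coisotropic. The coisotropic subvarieties of codimension $n$ are the Lagrangian ones.
\item Let $f:M\to M'$ be a birational morphism to a normal projective variety, and let $Z$ be an irreducible component of its exceptional locus, of codimension $k$. Then $f(Z)$ has dimension $2n-2k$, and $\sigma|_Z$ is generically pulled back from $f(Z)$ \cite{Nam01,Wie}. In particular $Z$ is coisotropic.
\end{enumerate}
\end{example}

The classes of such subvarieties are primitive with respect to $\sigma$, as Voisin \cite{Voi16} observed.

\begin{lemma}\label{primitive}
If $Z$ is coisotropic, then $f_{\sbar}[Z]=0$.
\end{lemma}

\begin{proof}
Put $m=n-k$. The form $\sigma^{m+1}$ pulls back to zero on a resolution of $Z$, so $e_\sigma^{m+1}[Z]=0$. By \ref{triple}, the class $[Z]\in H^{k,k}(M)$ has weight $-m$. In a finite-dimensional $\mathfrak{sl}_2$-module, a vector of weight $-m$ killed by the $(m+1)$-st power of the raising operator is killed by the lowering operator.
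\end{proof}

For $\gamma\in H^2(M,\C)$, write
\[u(\gamma)=\tfrac12(\gamma,\gamma)+r_M,\qquad v(\gamma)=e^\gamma\sq.\]

\begin{lemma}\label{lowering}
For all $\gamma,\mu\in H^2(M,\C)$,
\[f_\mu\,v(\gamma)=u(\gamma)\,\mu\cdot v(\gamma)-(\gamma,\mu)\,h\,v(\gamma).\]
\end{lemma}

\begin{proof}
Put $u=u(\gamma)$ and $\widetilde v=\exp(e_\gamma)(\alpha+r_M\beta)=\alpha+\gamma+u\beta$. Conjugating Theorem \ref{atomic} by $\exp(e_\gamma)$, we see that every element of $\mathfrak g$ that kills $\widetilde v$ kills $v(\gamma)$. By \ref{lattice},
\[e_\mu\widetilde v=\mu+(\gamma,\mu)\beta,\qquad f_\mu\widetilde v=(\gamma,\mu)\alpha+u\mu,\qquad h\widetilde v=-\alpha+u\beta.\]
Therefore $u\,e_\mu-f_\mu-(\gamma,\mu)h$ kills $\widetilde v$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{divisible}]
Put $m=n-k$, and let $\partial$ denote the derivative in the direction $\sbar$ on $H^2(M,\C)$. Thus $\partial u=(\gamma,\sbar)$.

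Take $\mu=\sbar$ in Lemma \ref{lowering} and integrate against $[Z]$. The left side gives zero, by \ref{action} and Lemma \ref{primitive}. The first term on the right gives $u\,\partial\Phi_Z$. In the second term only the component of $v(\gamma)$ of degree $4n-2k$ contributes, and $h$ acts on it by $m$. We obtain
\begin{equation}\label{ode}
u\,\partial\Phi_Z=m\,(\partial u)\,\Phi_Z.
\end{equation}

The polynomial $\Phi_Z$ is nonzero, because its top homogeneous part is positive on ample classes. The polynomial $u$ is irreducible, because its quadratic part has rank at least $3$. Write $\Phi_Z=u^j\Psi$ with $u\nmid\Psi$. Then \eqref{ode} becomes
\[u\,\partial\Psi=(m-j)\,(\partial u)\,\Psi.\]
Since $u$ divides neither $\Psi$ nor the nonzero linear form $\partial u$, we must have $j=m$.
\end{proof}

\section{Extremal contractions}\label{contractions}

We keep the notation of Theorem \ref{main} and assume $m=n-k>0$. The class $H$ is big and nef, so $(H,H)>0$. Since $(H,R)=0$, the signature of the form on $H^{1,1}(M)$ gives $(R,R)<0$. Let $H^\perp\subset H^2(M,\C)$ be the orthogonal complement of $H$.

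\begin{proposition}\label{factor}
For every $\eta\in H^\perp$,
\begin{align}
\int_W\sq\;e^\eta&=\frac{(\eta,\eta)+2r_M}{2(2m-1)(H,H)}\int_F\sq\;e^\eta,\label{even}\\
\int_WH\sq\;e^\eta&=0.\label{odd}
\end{align}
\end{proposition}

\begin{proof}
Fix $\eta$ and consider the polynomial in $a$
\[\Phi_Z(\eta+aH)=\sum_j\frac{a^j}{j!}\int_ZH^j\sq\;e^\eta.\]
By Example \ref{examples}(ii), $\dim f(Z)=2m$, so this polynomial has degree at most $2m$. By Theorem \ref{divisible} it is divisible by
\[\big((H,H)\,a^2+(\eta,\eta)+2r_M\big)^m,\]
which has degree exactly $2m$. The quotient is therefore a constant.

Consequently the coefficient of $a^{2m-1}$ vanishes, which is \eqref{odd}. Moreover, the coefficient of $a^{2m-2}$ is $m\big((\eta,\eta)+2r_M\big)/(H,H)$ times the coefficient of $a^{2m}$. This is \eqref{even}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\kappa=1/\big(2(2m-1)(H,H)\big)$, and recall that $\sq=1+\frac1{24}c_2(M)+\cdots$. Substitute $\eta=s\lambda$ in \eqref{even}. The coefficients of $s^{k+2}$ and $s^k$ give
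\begin{align*}
\frac1{(k+1)(k+2)}\int_W\lambda^{k+2}&=\kappa\,(\lambda,\lambda)\int_F\lambda^k,\\
\int_Wc_2(M)\lambda^k&=48\,\kappa\,r_M\int_F\lambda^k+k(k-1)\,\kappa\,(\lambda,\lambda)\int_Fc_2(M)\lambda^{k-2}.
\end{align*}
The class $\lambda$ is $f$-ample, because $f$ contracts a single ray and $\lambda.R=1$. Hence $\int_F\lambda^k>0$, and both sides of the first equation are nonzero. Divide the second equation by the first, and use $(\lambda,\lambda)=1/(R,R)$.
\end{proof}

\begin{remark}
When $M$ has Picard number two, $\lambda$ can be found from intersection numbers on $W$ alone. By \eqref{odd}, it is the unique rational divisor class with $\lambda.R=1$ and $\int_WH\lambda^{k+1}=0$.
\end{remark}

To evaluate \eqref{even} under condition $(*)$ we need one computation on projective bundles.

\begin{lemma}\label{push}
Let $\pi$ be a smooth $\P^k$-bundle with discriminant $\Delta$, and let $\xi=c_1(T_\pi)/(k+1)$. Modulo classes of degree greater than $4$,
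\[\pi_*\big(\hat A(T_\pi)\,e^{s\xi}\big)=b(s)\left(1-\frac{s^2-\frac14(k+1)^2}{2(k+1)^2(k+2)}\,\Delta\right),\qquad b(s)=\binom{s+\frac{k-1}2}{k}.\]
\end{lemma}

\begin{proof}
Put $N=k+1$. The classifying spaces of $\mathrm{PGL}_N$ and $\mathrm{SL}_N$ have the same rational cohomology. We may therefore assume that the bundle is $\P(E)$, with $\det E$ trivial and $\pi_*\mathcal O(1)=E$. Then $\xi=c_1(\mathcal O(1))$. If $x_1,\dots,x_N$ are the Chern roots of $E$, then $\sum x_i=0$ and $\Delta=c_2(E\otimes E^\vee)=-N\sum x_i^2$.

Both sides are polynomials in $s$, so we may take $s=t+\frac N2$ with $t$ a nonnegative integer. By Grothendieck--Riemann--Roch the left side is then
\[\ch(\Sym^tE)=\sum_{a_1+\dots+a_N=t}e^{a_1x_1+\dots+a_Nx_N}.\]
This sum has $b(s)$ terms. The averages of $a_1$, of $a_1(a_1-1)$ and of $a_1a_2$ over these terms are, respectively,
\[\frac tN,\qquad\frac{2t(t-1)}{N(N+1)},\qquad\frac{t(t-1)}{N(N+1)}.\]
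It follows that $\ch_1=0$ and $\ch_2=b(s)\,\frac{t(t+N)}{2N(N+1)}\sum x_i^2$. Finally, $t(t+N)=s^2-\frac14N^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bundle}]
Projective space has no holomorphic forms of positive degree, so $\sigma|_{Z^\circ}=\pi^*\sigma_B$ for a two-form $\sigma_B$ on $B^\circ$. At each point the kernel of $\sigma|_{Z^\circ}$ contains $T_\pi$ and has dimension at most $k$, so it equals $T_\pi$. Hence $\sigma_B$ is symplectic, and $T_M|_{Z^\circ}$ has a filtration with quotients $T_\pi$, $\pi^*T_{B^\circ}$ and $T_\pi^\vee$. Thus
\begin{equation}\label{restrict}
\sq\,|_{Z^\circ}=\hat A(T_\pi)\cdot\pi^*\Big(1+\tfrac1{24}c_2(B^\circ)+\cdots\Big).
\end{equation}
By Leray--Hirsch there is a linear map $\rho:H^2(M,\Q)\to H^2(B^\circ,\Q)$ such that
\[\eta|_{Z^\circ}=(\eta,R)\,\xi+\pi^*\rho(\eta).\]

By $(*)$ and Bertini's theorem, $\Sigma$ is a smooth connected projective surface contained in $B^\circ$, and $W=[\pi^{-1}(\Sigma)]$. We evaluate \eqref{even} and \eqref{odd} on $\Sigma$, using \eqref{restrict} and Lemma \ref{push} with $s=(\eta,R)$. Each integral acquires the factor $b(s)$. This is a nonzero polynomial on $H^\perp$, so we may cancel it. For all $\eta\in H^\perp$ we obtain
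\begin{equation}\label{orth}
\int_\Sigma H\rho(\eta)=0
\end{equation}
and
\[\tfrac12(\eta,\eta)+r_M=\tfrac12\langle\rho(\eta)^2\rangle+r_B-\frac{(\eta,R)^2-\frac14(k+1)^2}{2(k+1)^2(k+2)}\,\langle\Delta\rangle.\]
The constant term of the last identity is the first assertion of the theorem. Put $\varepsilon=8(r_M-r_B)/(k+1)^2$. Polarizing the quadratic term gives
\begin{equation}\label{bilinear}
(\eta,\eta')=\langle\rho(\eta)\rho(\eta')\rangle-\varepsilon\,(\eta,R)(\eta',R),\qquad\eta,\eta'\in H^\perp.
\end{equation}

Take $\eta=\eta'=R$. The class $\rho(R)|_\Sigma$ is rational of type $(1,1)$, and is orthogonal to $H$ by \eqref{orth}. The Hodge index theorem gives $\langle\rho(R)^2\rangle\leq0$, so $(R,R)\leq-\varepsilon(R,R)^2$. Dividing by $(R,R)<0$ gives $\varepsilon(R,R)\geq-1$. This is the second assertion.

Next suppose that $\rho(\eta)=0$ for some $\eta\neq0$. Since $\rho(H)=H$, equation \eqref{orth} shows that $\eta\in H^\perp$. The form is nondegenerate on $H^\perp$, so \eqref{bilinear} gives
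\begin{equation}\label{kernel}
\eta=-\varepsilon\,(\eta,R)\,R.
\end{equation}
In particular $(\eta,R)\neq0$. Pairing \eqref{kernel} with $R$ then gives $\varepsilon(R,R)=-1$, which is the equality in \eqref{exact}. It also shows that $r_M-r_B>0$.

The same argument shows that $\ker\rho\neq0$ if and only if $\xi$ is the restriction of a class on $M$. The kernel is nonzero if $b_2(B^\circ)<b_2(M)$. It is also nonzero if $k=1$, because then $[Z]|_{Z^\circ}=c_1(T_\pi^\vee)$.

For the inequality in \eqref{exact} it remains to show that $r_B\geq0$. The normalization of $B$ is smooth in codimension two, and $\sigma_B^m$ trivializes its canonical sheaf. The form $\sigma_B$ is holomorphic on a resolution of $B$, since its pullback to a smooth model of $Z$ is holomorphic. So $B$ is not uniruled. For a normal, non-uniruled projective variety that is smooth in codimension two and has trivial canonical class, Miyaoka's theorem \cite{Miy} says that $c_2$ has nonnegative degree on general complete intersection surfaces. Hence $r_B\geq0$.
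\end{proof}

\begin{proof}[Proof of Corollary \ref{abelian}]
Here $r_B=0$ and $b_2(B)=6$. By \eqref{kernel}, $\ker\rho$ has dimension at most one, so $b_2(M)\leq7$. The rest is Theorem \ref{bundle} with $k=n-1$.
\end{proof}

\begin{example}
\begin{enumerate}
\item For the Hilbert--Chow contraction of $S^{[2]}$, with $S$ a K3 surface, $Z=\P(T_S)$ and $\int_S\Delta=96$. The map $\rho$ is multiplication by $2$ on $H^2(S)$, so $\langle y\rangle=\frac14\int_Sy$ and $r_B=\frac14$. Theorem \ref{bundle} returns the known values $r_M=\frac54$ and $(R,R)=-\frac12$.
\item In $\mathrm{K}3^{[n]}$ type, suppose that $Z$ is a $\P^{n-1}$-bundle over a K3 surface and that $(R,R)=-\frac{n^2}{2n-2}$. This is the square for the walls of \cite{BM} at which the Mukai vector splits as a spherical class plus an isotropic class. Theorem \ref{bundle} gives $r_B=1$ and $\int_B\Delta=2n^2-2$, the discriminant of a spherical bundle of rank $n$.
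\end{enumerate}
\end{example}

\section{Lagrangian planes in symplectic quotients}\label{planes}

A normal projective variety $Y$ with symplectic singularities is \emph{irreducible symplectic} if, on every finite cover \'etale in codimension one, the algebra of reflexive forms is generated by the symplectic form. Its second cohomology carries a Beauville--Bogomolov form, which is determined up to a positive scalar by the Fujiki relation and by positivity on ample classes \cite{BL}. Such a variety is terminal if and only if its singular locus has codimension at least four \cite{Namnote}.

Let $G$ be a finite group of symplectic automorphisms of $M$. The covers of $M/G$ \'etale in codimension one are the quotients of $M$ by subgroups of $G$. Hence $M/G$ is a $\Q$-factorial irreducible symplectic variety. Let $Y\to M/G$ be a crepant $\Q$-factorial terminalization \cite{BCHM}. It is an isomorphism over the smooth locus of $M/G$. By the Fujiki relation, we may scale the form of $Y$ so that it agrees with that of $M$ on the subspace $H^2(M,\Q)^G\subset H^2(Y,\Q)$. We always use this scale.

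\begin{lemma}\label{average}
Let $P\subset M$ be a Lagrangian plane with line class $R$, and suppose that $P\cap gP=\emptyset$ for all $g\neq1$. Then $P$ maps isomorphically onto a Lagrangian plane in the smooth locus of $Y$. The class of its line is $R^G=\frac1{|G|}\sum_g gR$.
\end{lemma}

\begin{proof}
A small neighborhood of $P$ is disjoint from its translates, so it embeds in the smooth locus of $M/G$, and hence in that of $Y$.

Let $\widetilde Y\to Y$ be a resolution that is an isomorphism over the smooth locus. Since $M/G$ is a rational homology manifold, $H^2(\widetilde Y,\Q)$ is spanned by $H^2(M,\Q)^G$ and the divisors exceptional over $M/G$. So every class in $H^2(Y,\Q)$ can be written as $\gamma+e$, where $\gamma\in H^2(M,\Q)^G$ and $e$ pulls back to a combination of exceptional divisors.

The class $e$ has degree zero on the line. It also satisfies $\int_Ye\,\gamma'^{\,2n-1}=0$ for all $\gamma'\in H^2(M,\Q)^G$. By the Fujiki relation, $e$ is therefore orthogonal to $H^2(M,\Q)^G$. Thus the degree of $\gamma+e$ on the line is $(\gamma,R)=(\gamma+e,R^G)$.
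\end{proof}

We apply this to the standard planes in a Hilbert scheme.

\begin{lemma}\label{hilb}
Let $G$ act faithfully and symplectically on a projective K3 surface $S$, and let $M=S^{[n]}$ with $n\geq2$. Let $C\subset S$ be a smooth rational curve with $0\leq C.gC\leq n-1$ for all $g\neq1$. Then the plane $P=C^{[n]}$ satisfies the hypothesis of Lemma \ref{average}, and
\[(R^G,R^G)=\frac1{|G|}\sum_{g\in G}C.gC\;-\;\frac{n-1}2.\]
\end{lemma}

\begin{proof}
For $g\neq1$ the curves $C$ and $gC$ are distinct, and the scheme $C\cap gC$ has length less than $n$. It contains no subscheme of length $n$, so $P\cap gP=\emptyset$.

Write $H^2(M,\Z)=H^2(S,\Z)\oplus\Z\delta$, where $2\delta$ is the exceptional divisor and $(\delta,\delta)=2-2n$. A line in $P$ is a pencil of degree $n$ on $C$. A class $D\in H^2(S,\Z)$ has degree $D.C$ on it, and $\delta$ has degree $n-1$ by Riemann--Hurwitz. Hence $R=C-\frac12\delta$ and $(R,gR)=C.gC-\frac{n-1}2$. Now average over $G$.
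\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}(i)]
Let $S$ be the minimal elliptic surface
\[y^2+a_1xy+a_3y=x^3,\qquad a_1=t^2,\quad a_3=(t^2-1)(t^2-4)^2.\]
Its discriminant $a_3^3(a_1^3-27a_3)$ has degree $24$, and is coprime to the Weierstrass invariant $a_1(a_1^3-24a_3)$. So $S$ is a K3 surface whose singular fibers are all multiplicative. The fibers over $t=\pm1$ have type $I_3$, and those over $t=\pm2$ have type $I_6$.

Let $\tau$ be translation by the section $(0,0)$, which has order $3$. Let $\iota$ be the composition of $t\mapsto-t$ with inversion on the fibers. Both preserve the form $dt\wedge dx/(2y+a_1x+a_3)$, and $\iota\tau\iota=\tau^{-1}$. They generate a group $G\cong\mathfrak S_3$. Let $Y$ be a terminalization of $S^{[2]}/G$ as above.

At each root of $a_3$, the section $(0,0)$ passes through the node of the Weierstrass cubic. Hence $\tau$ rotates the components of the corresponding fiber with order $3$. The three involutions in $G$ carry the fiber over $t$ to the fiber over $-t$.

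Let $C$ be a component of the fiber over $t=1$. Then $C.\tau C=C.\tau^2C=1$, and $C$ is disjoint from its images under the involutions. Thus $\sum_gC.gC=0$. Let $C'$ be a component of the fiber over $t=2$. It is disjoint from its five other translates, so $\sum_gC'.gC'=-2$. By Lemma \ref{hilb}, these curves give Lagrangian planes in the smooth locus of $Y$ whose lines have squares $-\frac12$ and $-\frac56$.

It remains to compute the fundamental group of the smooth locus $Y_{\mathrm{reg}}$. The group $G$ acts freely on $S^{[2]}$ outside a subset of codimension two. The quotient of the free locus is an open subset of $Y_{\mathrm{reg}}$ with fundamental group $G$, so $G$ surjects onto $\pi_1(Y_{\mathrm{reg}})$.

An involution $g\in G$ fixes the surface in $S^{[2]}$ formed by the pairs $\{p,gp\}$. The stabilizer of a general point of this surface is $\langle g\rangle$, so the quotient has a transversal $A_1$ singularity there. The terminalization resolves this singularity. The minimal resolution of an $A_1$ singularity is simply connected, so $g$ maps to the identity in $\pi_1(Y_{\mathrm{reg}})$. Since the involutions generate $G$, the smooth locus is simply connected. Finally, reflexive forms on $Y$ pull back injectively to holomorphic forms on $S^{[2]}$, so $Y$ is irreducible symplectic.
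\end{proof}

The remaining examples need curves that meet their translates many times.

\begin{lemma}\label{sections}
There is a projective K3 surface $S$ with a symplectic automorphism $g$ of order $3$ such that, for every integer $j\geq2$, some smooth rational curve $C_j\subset S$ satisfies $C_j.gC_j=C_j.g^2C_j=3j-2$.
\end{lemma}

\begin{proof}
By \cite{GS}, the K3 lattice has an isometry $g$ of order $3$ whose invariant lattice is $U\oplus U(3)^2\oplus A_2(-1)^2$. The orthogonal complement $K$ of the invariant lattice is the negative definite Coxeter--Todd lattice, which has no vectors of square $-2$.

We first check that $K$ contains a vector $x_j$ of square $-2j$ for every $j\geq2$. Let $\omega$ be a primitive cube root of unity. By \cite{CS}, $K(-1)$ is the lattice of vectors in $\Z[\omega]^6$ that reduce modulo $2$ to a word of the hexacode, with norm $\sum|z_i|^2$. A word of weight four lifts to a vector of norm $4$. Multiplying one nonzero entry by $1+2\omega$ gives a lift of norm $6$. Replacing the two zero entries by $2a$ and $2b$ adds $4(|a|^2+|b|^2)$ to the norm. Here $|a|^2+|b|^2$ takes every nonnegative integer value, as does the classical universal form $p^2+q^2+3r^2+3s^2$, which is its restriction to $\Z[\sqrt{-3}]^2$. This proves the claim.

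Choose a very general period in $U(3)^2\oplus A_2(-1)^2$. We obtain a K3 surface $S$ with $\NS(S)=U\oplus K$, on whose cohomology $g$ is a Hodge isometry fixing the symplectic form. Take a basis $E,O$ of $U$ with $E^2=0$, $E.O=1$ and $O^2=-2$. After changing the marking by a sign and by reflections, we may assume that $E$ is nef. It then defines an elliptic fibration. All fibers are irreducible, because $E^\perp/\Z E\cong K$ has no vectors of square $-2$.

Any class $D\in\NS(S)$ with $D^2=-2$ and $D.E=1$ is the class of a section. Indeed, $D$ is effective by Riemann--Roch, so it is a section plus $aE$ for some $a\geq0$, and $D^2=-2$ forces $a=0$. In particular $O$ is a section, and $O+3E$ is a $g$-invariant ample class. By the Torelli theorem, $g$ is induced by a symplectic automorphism.

The class $C_j=O+jE+x_j$ is likewise a section. Since $1+g+g^2=0$ on $K$, we have $x_j.gx_j=x_j.g^2x_j=j$. Hence $C_j.gC_j=C_j.g^2C_j=(2j-2)+j$.
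\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}(ii)]
Take $S$ and $G=\langle g\rangle$ as in Lemma \ref{sections}, and let $M=S^{[n]}$. The automorphism $g$ has finitely many fixed points on $S$. Consider the $g$-invariant subschemes whose support contains exactly $a$ free orbits. Their cycles form a family of dimension at most $2a$. Over such a cycle the Hilbert--Chow fiber has dimension at most $n-3a$. So the fixed locus of $g$ in $M$ has dimension at most $n$, and hence codimension at least four. Therefore $Y=M/G$ is terminal.

If $2\leq j\leq\frac{n+1}3$, then $3j-2\leq n-1$, and Lemma \ref{hilb} applies to $C_j$. The line in the resulting plane has square
\[\frac{-2+2(3j-2)}3-\frac{n-1}2=2j-\frac{n+3}2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}(iii)]
In the previous construction take $j=\lfloor\frac{n+1}3\rfloor$. For $n=8$ and for $n\geq14$ we have $4j>n+3$. So the plane $P=C_j^{[n]}$ has $(R^G,R^G)>0$.

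Let $T$ be the orthogonal complement of $R^G$ in $H^2(M,\Q)^G$. It is nondegenerate of rank $10$. Consider the small deformations $M_t$ of $M$ whose period lies in $T\otimes\C$. By the local Torelli theorem, the action of $G$ extends to them, and its fixed locus keeps the same dimension.

Since $T$ consists of invariant classes, it is orthogonal to $R$, so $R$ remains a Hodge class on $M_t$. By Voisin's theorem \cite{Voi92}, a Lagrangian submanifold deforms wherever the class of the symplectic form still restricts to zero on it. Hence $P$ deforms to a Lagrangian plane $P_t\subset M_t$. For small $t$ this plane is still disjoint from its translates.

For very general $t$, no nonzero class of $T$ has type $(1,1)$. Then $\NS(M_t)^G_\Q$ is spanned by $R^G$. This class has positive square, so $M_t$ is projective by Huybrechts' criterion \cite{Huy}. The quotient $M_t/G$ is a $\Q$-factorial terminal irreducible symplectic variety of Picard number one, and its smooth locus contains the image of $P_t$.
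\end{proof}

\begin{remark}
The divisibility in Theorem \ref{divisible} passes to $M/G$, with the orbifold Todd class, by restricting to invariant classes. So it holds on the varieties of Theorem \ref{counter}(ii), where the squares of lines in Lagrangian planes take many values once $n$ is large. A proof of the Hassett--Tschinkel conjecture for planes must use some property of $M$ that these quotients lack.
\end{remark}

Setting $k=n$ in the bound of \eqref{exact} gives $-\frac{(n+1)^2}{8r_M}$. In Kummer type this equals $-\frac{n+1}2$, the value predicted in \cite{HT10}. In $\mathrm{K}3^{[n]}$ type it is greater than Bakker's value $-\frac{n+3}2$.

\begin{question}
Let $M$ be smooth, of arbitrary deformation type. Does the line in every Lagrangian plane of $M$ satisfy $(R,R)\leq-\frac{(n+1)^2}{8r_M}$?
\end{question}

\end{document}
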